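# Cut and project: a short proof of higher integrability for quasiconcave integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raiţă proved that the higher integrability theorems of Müller and Gehring hold with the determinant replaced by any quasiconcave integrand that is homogeneous of degree $p>1$. We derive both conclusions from one inequality, obtained by cutting the gradient at a level and projecting the large part onto gradients. The proof uses no maximal function, covering lemma, Lipschitz truncation or reverse Hölder inequality. We include a short calculus proof of the required bound for the projection.

## 1. Introduction

Let $\mathbb T=\mathbb R^n/\mathbb Z^n$. A continuous function $F:\mathbb R^{m\times n}\to\mathbb R$ is *quasiconcave* if
$$\int_{\mathbb T}F(A+D\varphi)\le F(A)\qquad\text{for all }A\in\mathbb R^{m\times n},\ \varphi\in C^\infty(\mathbb T,\mathbb R^m).$$
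It is *$p$-homogeneous* if $F(tA)=t^pF(A)$ for $t\ge0$. We give $L\log L$ the Luxemburg norm of the function $t\log(e+t)$. We prove the main theorem of [R] in the following form.

**Theorem 1.** *Let $F$ be quasiconcave and $p$-homogeneous with $p>1$. Let $\omega\Subset\tilde\omega\Subset\Omega\subset\mathbb R^n$ be open, and let $u\in W^{1,p}_{\rm loc}(\Omega,\mathbb R^m)$.*

*(a) If $F(Du)\ge0$ a.e., then*
$$\|F(Du)\|_{L\log L(\omega)}\le C\|Du\|_{L^p(\tilde\omega)}^p .$$

*(b) For each $c>0$ there is $\varepsilon_0=\varepsilon_0(F,c)>0$ such that, if $F(Du)\ge c|Du|^p$ a.e., then*
$$\|Du\|_{L^{p+\varepsilon}(\omega)}\le C\|Du\|_{L^p(\tilde\omega)}\qquad\text{for }0<\varepsilon\le\varepsilon_0 .$$

*In both cases $C$ depends only on $F,\omega,\tilde\omega$.*

### Known proofs

For $F=\det$, part (a) is due to Müller [Mü] and part (b) goes back to Gehring [G]. I know of two approaches for general $F$.

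* Raiţă [R] performs a Helmholtz decomposition on every small cube and obtains a reverse Hölder inequality. Part (a) then follows from the Hardy–Littlewood maximal theorem and Stein's converse $L\log L$ theorem [St]. On this route, part (b) also needs Gehring's lemma.
* Schiffer [S2] proves (a) for compactly supported maps by Lipschitz truncation, and indicates how to localize. This needs the maximal theorem, the Lipschitz estimate for $u$ on sublevel sets of the maximal function of $Du$, and a Lipschitz extension theorem. His results also cover nonhomogeneous integrands, sign changes and other powers of the logarithm. For results of type (b) by truncation, see [S1].

### What is new

The contribution is the proof. We test quasiconcavity with the Helmholtz projection of $v\mathbf 1_{\{|v|>\lambda\}}$, where $v$ is $Du$ times one fixed cutoff. The projection error of the large part of a gradient is minus the projection error of the remainder. It can therefore be measured with an exponent *above* $p$, while the large part is measured with an exponent *below* $p$. One integration in $\lambda$ then gives both (a) and (b).

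Like the earlier proofs, ours uses the Sobolev inequality and the local Lipschitz continuity of $F$. Its only other ingredient is the $L^q$ bound for the Helmholtz projection, which is just the first of the tools used in [R]. Section 3 proves that bound by the chain rule, so no maximal function or covering argument enters indirectly either. Section 4 shows that the argument also works for every constant rank operator, where the truncation method depends on an additional truncation property [S1, S2].

### Sources of the ideas

Hodge decompositions of nonlinear modifications of a gradient were applied to Jacobians by Iwaniec and Sbordone [IS], Greco and Iwaniec [GI], and Milman [Mi]. The cancellation described above also underlies the commutator estimates of real interpolation [JRW]. We use no commutator or interpolation theorem. Integrating an inequality over levels is standard; see [G, FZ, S2].

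Schiffer [S1, §4.1] considered cutting and projecting for minimizers, and remarked that the estimate he obtained that way gives no higher integrability. Here the two exponents on opposite sides of $p$ make it work.

## 2. Proof of Theorem 1

Unmarked integrals and norms are over $\mathbb T$.

A quasiconcave function is concave in each matrix entry, hence locally Lipschitz [D, Theorem 5.3]. Scaling to $|A|+|B|=1$ gives a constant $L$ with
$$|F(A)-F(B)|\le L\,|A-B|\,(|A|+|B|)^{p-1}.\tag{1}$$

The Helmholtz projection $P$ acts on matrix fields on $\mathbb T$ by
$$\widehat{Pa}(\xi)=\hat a(\xi)\,\frac{\xi\otimes\xi}{|\xi|^2}\quad(\xi\in\mathbb Z^n\setminus\{0\}),\qquad \widehat{Pa}(0)=0 .$$
It is bounded on $L^q$ for $1<q<\infty$ (Section 3). Comparing Fourier coefficients shows that $PD\varphi=D\varphi$ for $\varphi\in W^{1,p}(\mathbb T,\mathbb R^m)$. If $a$ is smooth, then $Pa$ is the gradient of a smooth periodic map. Hence quasiconcavity, $F(0)=0$, (1) and density give
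$$\int F(Pa)\le0\qquad\text{for all }a\in L^p.\tag{2}$$

Fix $s>p$ so close to $p$ that $W^{1,p}\subset L^s$ on cubes and $r:=(p-1)s/(s-1)>1$. Then $r<p<s$. Young's inequality, applied to $x/\lambda$ and $(y/\lambda)^{p-1}$, gives
$$xy^{p-1}\le\lambda^{p-s}x^s+\lambda^{p-r}y^r\qquad(x,y\ge0,\ \lambda>0).\tag{3}$$

**Step 1: localize.** Cover $\overline\omega$ by finitely many cubes whose doubles lie in $\tilde\omega$. By scaling and homogeneity, it suffices to consider $u\in W^{1,p}(Q,\mathbb R^m)$ with
$$Q=(0,1)^n,\qquad\int_Qu=0,\qquad\int_Q|Du|^p=1,$$
and to bound the integral over $Q'=(\frac14,\frac34)^n$ of $F(Du)\log(e+F(Du))$ in case (a), or of $|Du|^{p+\varepsilon}$ in case (b). From now on, constants depend only on $m,n,p,L$.

Fix $\rho\in C_c^\infty(Q,[0,1])$ with $\rho=1$ on $Q'$. Regard $v=\rho\,Du$ and $h=u\otimes D\rho$ as fields on $\mathbb T$. Since $v+h=D(\rho u)$, and by the Sobolev–Poincaré inequality,
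$$P(v+h)=v+h,\qquad\|v\|_p\le1,\qquad\|h\|_s\le C.\tag{4}$$
Since $F(v)=\rho^pF(Du)$, the field $v$ inherits the pointwise hypothesis of (a) or (b).

**Step 2: cut and project.** For $\lambda>0$ put
$$a=v\,\mathbf 1_{\{|v|>\lambda\}},\qquad b=v\,\mathbf 1_{\{|v|\le\lambda\}}+h .$$
By (4), $a-Pa=Pb-b$. Using (2), (1), (3), and the boundedness of $P$ on $L^s$ and $L^r$, we get
$$\begin{aligned}
\int F(a)\le\int\big(F(a)-F(Pa)\big)&\le L\int|b-Pb|\,(|a|+|Pa|)^{p-1}\\
&\le C\lambda^{p-s}\int|b|^s+C\lambda^{p-r}\int|a|^r .
\end{aligned}$$
Since $\|h\|_s\le C$, this gives
$$\int_{\{|v|>\lambda\}}F(v)\le C\lambda^{p-s}+C\lambda^{p-s}\int_{\{|v|\le\lambda\}}|v|^s+C\lambda^{p-r}\int_{\{|v|>\lambda\}}|v|^r.\tag{5}$$

**Step 3: integrate in $\lambda$.** Let $0\le\varepsilon\le(s-p)/2$ and $N>1$. Put $w=\min\{\max\{|v|,1\},N\}$. For $1<\lambda<N$, we have $|v|>\lambda$ if and only if $w>\lambda$.

Multiply (5) by $\lambda^{\varepsilon-1}$, integrate over $(1,N)$, and apply Fubini's theorem. The first term on the right contributes at most $2C/(s-p)$. For the other two, use
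$$|v|^s\int_w^N\lambda^{p-s+\varepsilon-1}\,d\lambda\le\frac{2|v|^pw^\varepsilon}{s-p},\qquad
|v|^r\int_1^w\lambda^{p-r+\varepsilon-1}\,d\lambda\le\frac{|v|^pw^\varepsilon}{p-r}.$$
These hold because the first integral vanishes unless $|v|\le w$, and the second vanishes unless $w\le|v|$. We obtain, with $K$ independent of $\varepsilon$ and $N$,
$$\int F(v)\,\frac{w^\varepsilon-1}{\varepsilon}\le K\Big(1+\int|v|^pw^\varepsilon\Big),\tag{6}$$
where the fraction means $\log w$ when $\varepsilon=0$.

*Part (a).* Take $\varepsilon=0$ and let $N\to\infty$. Monotone convergence gives $\int F(v)\log^+|v|\le2K$. Since $0\le F(v)\le L|v|^p$,
$$\int F(v)\log(e+F(v))\le L\log(e+L)+2pK .$$

*Part (b).* Take $0<\varepsilon\le\varepsilon_0:=\min\{\frac{s-p}{2},\frac{c}{2K}\}$. The integral $I=\int|v|^pw^\varepsilon$ is finite because $w\le N$. From $F(v)\ge c|v|^p$ and (6),
$$I-1\le\int|v|^p(w^\varepsilon-1)\le\frac{\varepsilon K}{c}(1+I)\le\frac{1+I}{2}.$$
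Thus $I\le3$, and letting $N\to\infty$ gives $\int|v|^{p+\varepsilon}\le3$.

Since $v=Du$ on $Q'$, the theorem is proved. ∎

## 3. The bound for the projection

The boundedness of $P$ is the classical Calderón–Zygmund inequality. We prove it so that the whole cost of the argument is visible. We follow the heat flow method of Nazarov and Volberg [NV], with one branch of the Nazarov–Treil function [NT]. Jensen's inequality and linearity make the other branch unnecessary.

**Lemma 2.** *Let $R$ be the Fourier multiplier on $\mathbb T$ with symbol $\xi_j\xi_k/|\xi|^2$, taken to be $0$ at $\xi=0$. Then $R$ is bounded on $L^q$ for $1<q<\infty$. Consequently, so is $P$.*

*Proof.* Since $R$ is symmetric, it suffices to prove, for $q\ge2$ and continuous real $f,g$, that
$$\Big|\int(Rf)\,g\Big|\le C_q\|f\|_q\|g\|_{q'}.\tag{7}$$
Split $f$ and $g$ into positive and negative parts and approximate these uniformly. As $R$ is bounded on $L^2$, we may thus assume that $f$ and $g$ are smooth and strictly positive. With $U=e^{t\Delta}f$ and $V=e^{t\Delta}g$, Parseval's identity gives
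$$\int(Rf)\,g=2\int_0^\infty\!\!\int\partial_jU\,\partial_kV\,dx\,dt .$$

Suppose first that $g\ge f^{q-1}$. Jensen's inequality gives $V\ge U^{q-1}$. Put $\theta=2-q'\in[0,1)$, so that $1-\theta=1/(q-1)$. Then $Z:=UV^{\theta-1}$ lies in $(0,1]$. Define
$$H=U^2V^\theta+5(q-1)V^{2-\theta}.$$
Since $U$ and $V$ solve the heat equation, the chain rule gives
$$\begin{aligned}
(\Delta-\partial_t)H&=2V^\theta|\nabla U|^2+4\theta Z\,\nabla U\cdot\nabla V+\big[5(2-\theta)-\theta(1-\theta)Z^2\big]V^{-\theta}|\nabla V|^2\\
&\ge2V^\theta|\nabla U|^2-4|\nabla U||\nabla V|+4V^{-\theta}|\nabla V|^2\\
&\ge|\nabla U||\nabla V|.
\end{aligned}$$
The last step uses $2x^2+4y^2\ge5xy$. Integrate over $\mathbb T\times(0,T)$, use $\int\Delta H=0$ and $H\ge0$, and let $T\to\infty$. This yields
$$\Big|\int(Rf)\,g\Big|\le2\int H|_{t=0}\le10q\int g^{q'}.\tag{8}$$

For general smooth positive $f,g$, normalize $\|f\|_q=\|g\|_{q'}=1$ and write
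$$g=(g+f^{q-1})-f^{q-1}.$$
Both $g+f^{q-1}$ and $f^{q-1}$ are at least $f^{q-1}$ and have $L^{q'}$ norm at most $2$. Applying (8) to each proves (7). ∎

## 4. A by-product: constant rank operators

This section is not needed for Theorem 1. Steps 2 and 3 used only (1)–(4) and the linearity and boundedness of $P$. They therefore also prove the following statement, whose first conclusion is announced without proof in [R, Theorem 3].

**Corollary 3.** *Let $\mathcal A$ be a homogeneous constant coefficient operator of order $k\ge1$, acting on fields with values in $\mathbb R^d$. Assume that $\mathcal A(\xi)$ has constant rank for $\xi\ne0$ and that the kernels of these symbols span $\mathbb R^d$. Let $F:\mathbb R^d\to\mathbb R$ be continuous and $p$-homogeneous with $p>1$. Assume that $\int F(\psi)\le F(\int\psi)$ for all smooth periodic $\psi$ with $\mathcal A\psi=0$.*

*Let $z\in L^p_{\rm loc}(\Omega,\mathbb R^d)$ and $\mathcal Az\in L^q_{\rm loc}$, where $q\ge1$ and $q>np/(n+kp)$. If $F(z)\ge0$ a.e., then $F(z)\in L\log L_{\rm loc}$. If $F(z)\ge c|z|^p$ a.e. with $c>0$, then $z\in L^{p+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$.*

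*Proof.* The function $F$ is concave in the directions of the kernels [FM, GR]. These directions span $\mathbb R^d$, so $F$ is locally Lipschitz and (1) holds.

Let the symbol of $P$ be the orthogonal projection onto $\ker\mathcal A(\xi)$ for $\xi\ne0$, and $0$ for $\xi=0$. Away from $0$ it equals $\mathrm{Id}-\mathcal A(\xi)^\dagger\mathcal A(\xi)$. By the constant rank assumption, the pseudoinverse $\mathcal A(\xi)^\dagger$ is smooth there, and it is homogeneous of degree $-k$. Mikhlin's multiplier theorem then shows, as in [FM, GR], that for $1<s<\infty$ the operator $P$ is bounded on $L^s$ and
$$\|Pv-v\|_s\le C\big(\|\mathcal Av\|_{W^{-k,s}}+\|v\|_1\big).$$
Inequality (2) follows as before.

Rescale so that $Q\Subset\Omega$, and put $v=\rho z$ and $h=Pv-v$. By the Leibniz rule, $\mathcal Av\in L^q+W^{1-k,p}$. Since $1/q<1/p+k/n$, both spaces embed in $W^{-k,s}$ when $s>p$ is close enough to $p$. Thus $h\in L^s$, and (4) holds after multiplying $z$ by a small positive constant. Steps 2 and 3 now apply unchanged. ∎
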